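\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Ra}{\mathcal R}
\newcommand{\Mi}{\mathcal M}
\newcommand{\e}{\varepsilon}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\be}{\mathbf e}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\wlim}{w-lim}

\begin{document}

\title[Minkowski content of the Rauzy gasket]{Minkowski content and Weyl--Berry asymptotics for the Rauzy gasket}
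\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Rauzy gasket is Minkowski measurable: the area of its $\e$-neighbourhood is asymptotic to a positive multiple of $\e^{2-\delta}$, where $\delta$ is its Hausdorff dimension. The rescaled area and boundary length of the neighbourhoods converge weakly to multiples of one probability measure, and all $\mathcal C^1$ diffeomorphic images of the gasket are Minkowski measurable as well. Moreover, the Dirichlet eigenvalue counting function of the union of the gaps has a second term of order $\lambda^{\delta/2}$, whose coefficient is an explicit multiple of the Minkowski content. These results follow from a limit law for the inradii of the gaps, which we obtain from a renewal theorem for a nonconformal matrix cocycle.
\end{abstract}
\maketitle

\section{Brief Introduction}

The Minkowski dimension of a compact set describes the volume of its small neighbourhoods on a logarithmic scale. A much finer question is whether this volume is asymptotic to a power of the radius, that is, whether the set is Minkowski measurable. For sets generated by conformal maps this is a question of renewal theory. Nonlattice self-similar sets with the open set condition are Minkowski measurable, see \cite{Fal} for the line and \cite{Gat} for $\R^d$. On the line, Lalley's renewal theorems \cite{Lal} extend this to self-conformal sets \cite{KK}. In each of these cases the size of a cylinder is described by a single number, and the logarithm of this number is essentially an ergodic sum.

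The Rauzy gasket does not fit into this framework. It arises as a parameter set for sequences of complexity $2n+1$ \cite{AR,AS}, for pseudogroups of rotations \cite{Lev}, and for chaotic plane sections of a triply periodic surface in Novikov's problem \cite{DD}. It is generated by three projective maps which have neutral fixed points and are not conformal, and its gaps are triangles of unbounded eccentricity. Its Hausdorff dimension was shown to be less than $2$ in \cite{AHS}, and it was identified with an affinity exponent in \cite{JLPX} and \cite{Jur}. A formula for the upper box dimension is given in \cite{Sew}. Renewal theory is applied to the underlying semigroup in \cite{GMR}, where orbit points are counted by their norm. The norm controls the area of a gap but not its width, and it is the width which decides how much of the gap lies close to the gasket.

In this paper we determine the asymptotic distribution of these widths, and thereby settle the question of Minkowski measurability for the Rauzy gasket. The same distribution governs the spectrum of the Laplacian on the gaps. The modified Weyl--Berry conjecture \cite{Lap} predicts that the eigenvalue counting function of an open set with Minkowski measurable fractal boundary has a second term proportional to the Minkowski content. This is a theorem on the line \cite{LP1} and fails in general in higher dimensions \cite{LP2}. We show that such a formula holds for the Rauzy gasket.

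Section \ref{sec:results} contains the statements. In Section \ref{sec:prelim} we express areas and inradii by cocycles and prove the renewal theorem which we need. The results on the gaps and on the Minkowski content are proved in Section \ref{sec:proofs}, and those on diffeomorphic images and on the spectrum in Section \ref{sec:appl}.

\section{Main Results}\label{sec:results}

Let $\E:=\{z\in\R^3\mid z_1+z_2+z_3=1\}$. We equip this affine plane with an arbitrary Euclidean metric, to which all lengths and areas in $\E$ refer. For an invertible $3\times3$ matrix $M$ with nonnegative entries let $\Delta_M\subset\E$ be the closed triangle whose vertices are the columns of $M$, each divided by the sum of its entries. For the identity matrix we write $\Delta$. Put
\[
A_1:=\begin{pmatrix}1&1&1\\0&1&0\\0&0&1\end{pmatrix},\quad
A_2:=\begin{pmatrix}1&0&0\\1&1&1\\0&0&1\end{pmatrix},\quad
A_3:=\begin{pmatrix}1&0&0\\0&1&0\\1&1&1\end{pmatrix},\quad
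J:=\begin{pmatrix}0&1&1\\1&0&1\\1&1&0\end{pmatrix}
\]
and $A_\omega:=A_{\omega_1}\cdots A_{\omega_m}$ for a finite word $\omega$ over $\{1,2,3\}$. The triangle $\Delta_M$ is cut into the three corner triangles $\Delta_{MA_i}$ and the central triangle $\Delta_{MJ}$.

\begin{defn}
The \emph{Rauzy gasket} is the set $\Ra:=\bigcap_{m\geq0}\bigcup_{|\omega|=m}\Delta_{A_\omega}$. Its \emph{gaps} are the interiors of the triangles $\Delta_{A_\omega J}$.
\end{defn}

The gaps are pairwise disjoint and their union is $\Omega:=\Delta\setminus\Ra$. Their boundaries, as well as $\partial\Delta$, lie in $\Ra$. With $\sigma_1\geq\sigma_2\geq\sigma_3$ denoting singular values, let
\begin{equation}\label{eq:delta}
\delta:=\inf\Big\{s\in(1,2]\ \Big|\ \sum_\omega\frac{\sigma_2(A_\omega)}{\sigma_1(A_\omega)}\Big(\frac{\sigma_3(A_\omega)}{\sigma_1(A_\omega)}\Big)^{s-1}<\infty\Big\}.
\end{equation}
We will see that $1<\delta<2$. By \cite{JLPX,Jur} the number $\delta$ is the Hausdorff dimension of $\Ra$. Our proofs do not use this fact.

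\begin{defn}
Let $Y$ be a compact subset of a Euclidean plane and let $Y_\e$ be its closed $\e$-neighbourhood. We call $Y$ \emph{Minkowski measurable} of dimension $s$ if its \emph{Minkowski content} $\Mi(Y):=\lim_{\e\to0}\e^{s-2}\area(Y_\e)$ exists and is positive and finite.
\end{defn}

\begin{thm}[Rauzy Gasket -- Minkowski Content]\label{thm:content}
The following hold.
\begin{enumerate}
\item The Rauzy gasket is Minkowski measurable of dimension $\delta$.
\item There is a probability measure $\mu$ with support $\Ra$ such that, in the sense of weak convergence,
\begin{align*}
\wlim_{\e\to0}\e^{\delta-2}\area(\Ra_\e\cap\cdot\,)&=\Mi(\Ra)\,\mu,\\
\wlim_{\e\to0}\e^{\delta-1}\mathcal H^1(\partial\Ra_\e\cap\cdot\,)&=(2-\delta)\Mi(\Ra)\,\mu.
\end{align*}
\end{enumerate}
\end{thm}

In the language of \cite{Win}, Part (ii) says that the fractal curvature measures of $\Ra$ of orders two and one exist. Both parts come from a limit law for the gaps. For a triangle $L$ let $\varrho(L)$ denote its inradius and put $\theta(L):=\varrho(L)^2/\area(L)$. Thus $\theta(L)$ is small precisely when $L$ is thin.

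\begin{thm}[Rauzy Gasket -- Distribution of the Gaps]\label{thm:gaps}
There is a constant $c_\Ra\in(0,\infty)$ with the following property. Let $F\colon[0,1]\times(0,\infty)\to\R$ be continuous, and suppose that $|F(\theta,y)|\leq C\min\{1,y^\alpha\}$ for some $C>0$ and $\alpha>2-\delta$. Then
\[
\lim_{\e\to0}\e^{\delta-2}\sum_{L}\area(L)\,F\Big(\theta(L),\frac{\e}{\varrho(L)}\Big)=c_\Ra\int_0^\infty F(0,y)\,y^{\delta-3}\dd y,
\]
where the sum runs over all gaps. Moreover,
\begin{equation}\label{eq:Mc}
\Mi(\Ra)=\frac{2c_\Ra}{\delta(\delta-1)(2-\delta)}.
\end{equation}
\end{thm}

A formula for $c_\Ra$ is given in (\ref{eq:c}). Approximating the indicator function of $\{y\geq1\}$ from above and below, we see that the gaps of inradius at most $\e$ have total area asymptotic to $c_\Ra\e^{2-\delta}/(2-\delta)$. Only the values $F(0,y)$ enter the limit, so gaps of bounded eccentricity are negligible.

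Minkowski measurability of the gasket does not depend on the choice of coordinates.

\begin{cor}[$\mathcal C^1$ Images -- Minkowski Content]\label{cor:images}
If $g$ is a $\mathcal C^1$ diffeomorphism from an open neighbourhood of $\Delta$ in $\E$ onto an open subset of $\R^2$, then $g(\Ra)$ is Minkowski measurable of dimension $\delta$.
\end{cor}

For a bounded open set $U\subset\E$ let $N_U(\lambda)$ be the number of eigenvalues of the Dirichlet Laplacian on $U$ which do not exceed $\lambda$. The set $\Omega$ is open and has boundary $\Ra$.

\begin{thm}[Rauzy Gasket -- Weyl--Berry Asymptotics]\label{thm:weyl}
As $\lambda\to\infty$ we have
\[
N_\Omega(\lambda)=\frac{\area(\Omega)}{4\pi}\lambda-C_\delta\,\Mi(\Ra)\,\lambda^{\delta/2}+o(\lambda^{\delta/2}),
\]
where, with $\zeta$ the Riemann zeta function,
\[
C_\delta:=(2-\delta)\,2^{\delta-2}\pi^{-\delta}\big(-\zeta(\delta-1)\big)\int_0^1(1-t^2)^{(\delta-1)/2}\dd t>0.
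\]
\end{thm}

The zeta function enters for the same reason as in the one-dimensional theorem of \cite{LP1}: the cross-sections of the thin gaps behave like a fractal string of dimension $\delta-1$.

\begin{rmk}
Our method gives no rate of convergence. Nor does it treat the number of gaps of inradius greater than $\e$, which corresponds to the curvature measure of order zero.
\end{rmk}

\section{Preliminaries}\label{sec:prelim}

Throughout, $\|\cdot\|$ is the operator norm, $\be_1,\be_2,\be_3$ is the standard basis of $\R^3$ and $\one:=(1,1,1)^T$. The letters $c,C$ denote positive constants which may change from line to line, and $\asymp$ denotes equality up to such factors. These constants never depend on the words or states under consideration.

\subsection{Triangles and Cocycles}

Consider pairs $x=(u,V)$, where $u\in(0,\infty)^3$ and $V$ is a nonzero real $3\times2$ matrix with rows $V_1,V_2,V_3$. Put
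\[
|V|_u:=\sum_{i=1}^3u_i|V_i|\qquad\text{and}\qquad\theta(x):=\frac{2u_1u_2|\det(V_1,V_2)|}{|V|_u^2}\in[0,1].
\]
For an invertible matrix $M$ with nonnegative entries define
\[
xM:=(M^Tu,M^{-1}V),\qquad
p_M(x):=|\det M|\prod_{i=1}^3\frac{u_i}{(M^Tu)_i},\qquad
a_M(x):=\frac{|M^{-1}V|_{M^Tu}}{|V|_u}.
\]
Both $p$ and $a$ are cocycles, that is, $p_{MM'}(x)=p_M(x)p_{M'}(xM)$, and likewise for $a$. The triangle inequality, applied to the rows of $V=M(M^{-1}V)$, gives
\begin{equation}\label{eq:mono}
a_M(x)\geq1.
\end{equation}
We identify $(u,V)$ with $(su,tVO)$ for all $s,t>0$ and $O\in\mathrm O(2)$, and call the equivalence classes \emph{states}. The action and the functions $\theta$, $p_M$ and $a_M$ are well defined on states.

Let the columns of $V^0$ be a basis of $\{z_1+z_2+z_3=0\}$ which is orthonormal for the metric of $\E$, and put $x_0:=(\one,V^0)$.

\begin{lem}\label{lem:geom}
For every invertible $M$ with nonnegative entries we have
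\[
\area(\Delta_M)=\area(\Delta)\,p_M(x_0),\qquad\varrho(\Delta_M)=\frac{\varrho(\Delta)}{a_M(x_0)},\qquad\theta(\Delta_M)=\theta(x_0M).
\]
\end{lem}

\begin{proof}
The ratio of the two areas is the modulus of the determinant of the three vertices of $\Delta_M$, which is $p_M(x_0)$. The $i$-th barycentric coordinate of $z\in\E$ with respect to $\Delta_M$ is $(M^T\one)_i(M^{-1}z)_i$. Its gradient is $g_i:=(M^T\one)_i(M^{-1}V^0)_i$, and $|g_i|$ is the reciprocal of the $i$-th height. The reciprocals of the heights of a triangle add up to the reciprocal of its inradius, which gives the second formula. The third follows since $2|\det(g_1,g_2)|\area(\Delta_M)=1$.
\end{proof}

\subsection{The Accelerated System}

To remove the neutral fixed points we group repeated letters. Let $I:=\{0,1,2,\ldots\}\times\{2,3\}$ and let $\Pi_j$ be the permutation matrix which exchanges $\be_1$ and $\be_j$. For $b=(n,j)\in I$ put $B_b:=A_1^nA_j\Pi_j$, so that
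\begin{equation}\label{eq:B}
B_{(n,2)}=\begin{pmatrix}n&n+1&2n\\1&1&1\\0&0&1\end{pmatrix},\qquad
B_{(n,3)}=\begin{pmatrix}n&2n&n+1\\0&1&0\\1&1&1\end{pmatrix}.
\end{equation}
Note that $|\det B_b|=1$ and $\|B_b\|\asymp\|B_b^{-1}\|\asymp n+1$. Let $I^*$ be the set of finite words over $I$, including the empty word. For $w=b_1\cdots b_m$ put
\[
B_w:=B_{b_1}\cdots B_{b_m}\qquad\text{and}\qquad E_w:=\|B_w\|\,\|B_w^{-1}\|.
\]
We abbreviate $xB_w$, $p_{B_w}$, $a_{B_w}$ and $\Delta_{B_w}$ to $xw$, $p_w$, $a_w$ and $\Delta_w$.

Conjugation by a permutation matrix permutes $A_1,A_2,A_3$ and fixes $J$. Hence permuting the columns of $M$ does not affect the successive subdivisions of $\Delta_M$. The three corner triangles of $\Delta_{B_wA_1^n}$ are $\Delta_{B_wA_1^{n+1}}$, $\Delta_{w(n,2)}$ and $\Delta_{w(n,3)}$. By induction, the matrices $B_wA_1^n$ with $w\in I^*$ and $n\geq0$ therefore list each $A_\omega$ exactly once, up to the order of its columns. In particular, with $C_n:=A_1^nJ$, the gaps are the triangles
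\begin{equation}\label{eq:gaps}
L_{w,n}:=\operatorname{int}\Delta_{B_wC_n},\qquad w\in I^*,\ n\geq0.
\end{equation}
The triangle $\Delta_w$ is the union of the triangles $\Delta_{wb}$, the gaps $L_{w,n}$ and its own first vertex.

Let $X$ be the set of states for which
\[
u_1\leq u_2\leq3u_1,\qquad u_1\leq u_3\leq 3u_1\qquad\text{and}\qquad|u_2-u_3|\leq u_1.
\]
We represent them with $u_1=1$ and $|V|_u=1$. With $d(x,x'):=|u-u'|+\min_{O\in\mathrm O(2)}\|V-V'O\|$ the set $X$ is a compact metric space, and $x_0\in X$.

\begin{lem}[Bounded Distortion]\label{lem:bd}
For $x,x'\in X$ and $w,w'\in I^*$ the following hold.
\begin{enumerate}
\item We have $xw\in X$, and every coordinate of $B_w^Tu$ is $\asymp\|B_w\|$. Moreover,
\[
p_w(x)\asymp\|B_w\|^{-3},\qquad a_w(x)\asymp\|B_w\|\,\|B_w^{-1}V\|\leq CE_w,\qquad\|B_{ww'}\|\asymp\|B_w\|\,\|B_{w'}\|.
\]
\item With $\eta:=d(x,x')$ we have
\[
\Big|\ln\frac{p_w(x')}{p_w(x)}\Big|\leq C\eta,\qquad|a_w(x)-a_w(x')|\leq CE_w\eta,\qquad d(xw,x'w)\leq\frac{CE_w\eta}{a_w(x)}.
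\]
\item We have $\sum_{w\in I^m}p_w(x)\leq(1-c)^m$ and $\diam\Delta_w\leq(3/4)^{|w|}\diam\Delta$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) With $y:=u_2+n$ and $z:=u_3+n$ we have $B_{(n,2)}^Tu=(y,y+1,y+z)^T$. Since $y,z\geq1$ and $|y-z|\leq1$, this vector satisfies the inequalities defining $X$. The case $j=3$ is symmetric. Hence the coordinates of $B_w^Tu$ are comparable to each other. They are also comparable to the column sums of $B_w$, and so to $\|B_w\|$. This gives the estimates for $p_w$ and $a_w$. The last estimate follows from the cocycle property of $p$.

(ii) Choose representatives with $\|V-V'\|\leq\eta$. As $B_w$ is nonnegative, corresponding coordinates of $B_w^Tu$ and $B_w^Tu'$ agree up to a factor $\ee^{\pm C\eta}$. Together with $\|B_w^{-1}(V-V')\|\leq\|B_w^{-1}\|\eta$ this gives the first two estimates. With $t:=(B_w^Tu)_1$, the normalised representative of $xw$ is $(B_w^Tu/t,W)$, where $W:=tB_w^{-1}V/a_w(x)$. Using the corresponding notation for $x'$ we have
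\[
W-W'=\frac{tB_w^{-1}(V-V')}{a_w(x)}+\Big(\frac{t\,a_w(x')}{t'a_w(x)}-1\Big)W'.
\]
Since $W'$ is bounded, the third estimate follows.

(iii) A direct computation gives $p_{A_1}+p_{A_2}+p_{A_3}+p_J=1$ at every state. Iterating this identity along the powers of $A_1$ yields $\sum_{b\in I}p_b\leq1-p_J$, and $p_J\geq c$ on $X$. This proves the first claim.

By (\ref{eq:B}), each $B_b$ has a row $i$ whose entries are at least half of the respective column sums, namely $i=1$ if $n\geq1$, and $i=j$ if $n=0$. The coordinates of $B_w^T\one$ differ by factors of at most $3$. So every vertex of $\Delta_{wb}$ has $i$-th barycentric coordinate at least $1/4$ with respect to $\Delta_w$. Thus $\Delta_{wb}$ lies in a homothetic copy of $\Delta_w$ of ratio $3/4$.
\end{proof}

For each $m$, all but countably many points of $\Ra$ lie in $\bigcup_{w\in I^m}\Delta_w$. Part (iii) therefore recovers the known fact that $\area(\Ra)=0$.

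The inverse matrices do not have nonnegative entries, so $a_w(x)$ can be much smaller than $E_w$. As in \cite{Feng}, we compensate for this by irreducibility. Let $\mathcal A$ be the finite set of words of length at most $2$ over $\{0,1\}\times\{2,3\}$.

\begin{lem}\label{lem:irr}
For every $3\times3$ matrix $Q$ and every $z\in\R^3$ we have
\[
\max_{v\in\mathcal A}|QB_v^{-1}z|\geq c\,\|Q\|\,|z|.
\]
\end{lem}

\begin{proof}
Let $Y\neq\{0\}$ be a subspace which is invariant under the four matrices $B_b$ with $n\in\{0,1\}$. By (\ref{eq:B}),
\[
B_{(1,2)}-B_{(0,2)}=\be_1(1,1,2)\qquad\text{and}\qquad B_{(1,3)}-B_{(0,3)}=\be_1(1,2,1).
\]
So either $\be_1\in Y$, or $Y$ is spanned by $(-3,1,1)^T$. The latter is impossible, as $B_{(0,2)}$ maps this vector to $(1,-1,1)^T$. Since $B_{(0,j)}\be_1=\be_j$, we get $Y=\R^3$.

For $z\neq0$, the span of the vectors $B_v^{-1}z$ over words of length at most $k$ in these four letters thus grows strictly with $k$ until it is $\R^3$. Hence the maximum in the lemma is positive whenever $Q\neq0$ and $z\neq0$. Compactness and homogeneity finish the proof.
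\end{proof}

\subsection{Perron--Frobenius Theory}

For $s\in[0,1)$ put
\[
Z_m(s):=\sum_{w\in I^m}\|B_w\|^{-3}E_w^s.
\]
Then $Z_1(s)\asymp\sum_{n\geq1}n^{2s-3}$ is finite and tends to infinity as $s\to1$. Lemma \ref{lem:bd} gives $Z_{m+k}\leq CZ_mZ_k$, and clearly $Z_m\geq c^m$. Hence the \emph{pressure} $P(s):=\lim_m m^{-1}\ln Z_m(s)$ exists and is a finite convex function on $[0,1)$.

\begin{lem}\label{lem:pressure}
The pressure has a unique zero $\kappa\in(0,1)$. We have $Z_m(\kappa)\asymp1$ and $\delta=2-\kappa$.
\end{lem}

\begin{proof}
Let $w_1,\ldots,w_k\in I^m$. By Lemmas \ref{lem:bd} and \ref{lem:irr} we can successively choose $v_1,\ldots,v_{k-1}\in\mathcal A$ such that $w:=w_1v_1w_2\cdots v_{k-1}w_k$ satisfies
\[
\|B_w\|^{-3}E_w^s\geq c^k\prod_{i=1}^k\|B_{w_i}\|^{-3}E_{w_i}^s,
\]
with $c$ independent of $s$ and $m$. The words $w_i$ are determined by $w$ and the lengths of the $v_i$. Therefore
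\[
(cZ_m(s))^k\leq3^k\sum_{l=km}^{k(m+2)}Z_l(s).
\]
Letting $k\to\infty$, we find that $P(s)\leq0$ implies $Z_m(s)\leq3/c$ for all $m$. Taking $m=1$ shows that $P(s)>0$ for $s$ close to $1$. On the other hand, $P(0)<0$ by Lemma \ref{lem:bd}. By convexity $P$ has a unique zero $\kappa\in(0,1)$, and it changes sign there. We have just seen that $Z_m(\kappa)\leq C$, and $Z_m(\kappa)\geq c$ follows from submultiplicativity.

Since $\det A_\omega=1$, the summand in (\ref{eq:delta}) equals $\|A_\omega\|^{-3}(\|A_\omega\|\|A_\omega^{-1}\|)^{2-s}$. Comparing column sums gives $\|B_wA_1^n\|\asymp(n+1)\|B_w\|$, and we have $\|(B_wA_1^n)^{-1}\|\leq C(n+1)\|B_w^{-1}\|$. For fixed $s\in(1,2]$ the series in (\ref{eq:delta}) is thus comparable to $\sum_mZ_m(2-s)$. Hence $\delta=2-\kappa$.
\end{proof}

For $b=(n,j)$ we have $p_ba_b^\kappa\leq C(n+1)^{2\kappa-3}$ on $X$. So the \emph{Perron--Frobenius operator}
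\[
\mathcal Lf(x):=\sum_{b\in I}p_b(x)\,a_b(x)^\kappa f(xb)
\]
is a bounded operator on the space $\mathcal C(X)$ of continuous functions.

\begin{prop}\label{prop:h}
There is a strictly positive $h\in\mathcal C(X)$ with $\mathcal Lh=h$.
\end{prop}

\begin{proof}
Put $S_m:=\mathcal L^m1=\sum_{w\in I^m}p_wa_w^\kappa$. Then $S_m\leq CZ_m(\kappa)\leq C$. By Lemma \ref{lem:irr}, for each $x\in X$ and $w\in I^m$ there is a $v\in\mathcal A$ with $a_{vw}(x)\geq cE_w$. Hence $S_m+S_{m+1}+S_{m+2}\geq cZ_m(\kappa)$. As $S_{m+1}=\mathcal L^mS_1\leq CS_m$, it follows that $S_m\geq c$.

Since $\kappa<1$, we have $|y^\kappa-z^\kappa|\leq|y-z|^\kappa$ for $y,z\geq0$. Lemma \ref{lem:bd} thus gives
\[
|S_m(x)-S_m(x')|\leq CZ_m(\kappa)\,d(x,x')^\kappa.
\]
By the Arzel\`a--Ascoli theorem the averages $m^{-1}\sum_{k<m}S_k$ have a uniform accumulation point $h$, and this function has the required properties.
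\end{proof}

Fix such a function $h$ and put
\[
q_w(x):=p_w(x)\,a_w(x)^\kappa\,\frac{h(xw)}{h(x)}>0,\qquad\xi_w(x):=\ln a_w(x)\geq0.
\]
Then $q_{ww'}(x)=q_w(x)q_{w'}(xw)$, $\xi_{ww'}(x)=\xi_w(x)+\xi_{w'}(xw)$ and $\sum_{b\in I}q_b=1$. For each $x$, the numbers $q_w(x)$ are therefore the cylinder masses of a probability measure on $I^{\mathbb N}$. In particular, $\sum_{w\in\mathcal S}q_w(x)\leq1$ for every \emph{antichain} $\mathcal S$, that is, for every set of words none of which is a proper prefix of another.

The states in $X$ for which $V$ has rank one form a compact set $X_1$ with $X_1b\subset X_1$ for all $b\in I$. By the Krylov--Bogolyubov argument there is a probability measure $\nu$ on $X_1$ such that
\begin{equation}\label{eq:stat}
\int\sum_{b\in I}q_b(x)f(xb)\dd\nu(x)=\int f\dd\nu\qquad\text{for all }f\in\mathcal C(X).
\end{equation}
We fix such a measure and put $\chi:=\int\sum_bq_b\xi_b\dd\nu$. This number is finite, because $q_b\xi_b\leq C(n+1)^{2\kappa-3}\ln(n+2)$. It is also positive. Indeed, $m\chi=\int\sum_{w\in I^m}q_w\xi_w\dd\nu$, while the words $w\in I^m$ with $\xi_w(x)\leq1$ have total mass at most $C\sum_{w\in I^m}p_w(x)\leq C(1-c)^m$.

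\subsection{Renewal Theory}

For $\varphi\colon X\times\R\to\R$ define the \emph{renewal function}
\[
G\varphi(x,t):=\sum_{w\in I^*}q_w(x)\,\varphi\big(xw,t-\xi_w(x)\big).
\]

\begin{thm}\label{thm:renewal}
Let $\varphi$ be continuous with $|\varphi(x,t)|\leq C\ee^{-\beta|t|}$ for some $\beta>0$. Then for every $x\in X$ we have
\[
\lim_{t\to\infty}G\varphi(x,t)=\frac1\chi\int\!\!\int_\R\varphi(x',s)\dd s\dd\nu(x').
\]
\end{thm}

Renewal theorems of this kind go back to Kesten \cite{Kes}. For products of independent matrices, the change of measure by $h$ and the ensuing renewal theorem are developed in \cite{GL}. Here the weights depend on the state, so we give a direct proof, modelled on the classical one in \cite[Chapter XI]{Fel}. It rests on three lemmas.

\begin{lem}\label{lem:window}
For $x\in X$, $t\in\R$ and $K\geq1$ let $\mathcal W:=\{w\in I^*\mid t\leq\xi_w(x)\leq t+1\}$. Then
\[
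\sum_{w\in\mathcal W}q_w(x)\leq C\qquad\text{and}\qquad\sum_{w\in\mathcal W,\ E_w>Ka_w(x)}q_w(x)\leq CK^{-\kappa}.
\]
\end{lem}

\begin{proof}
Write $w\in\mathcal W$ as $vv'$, where $v$ is its shortest prefix in $\mathcal W$. Then $\xi_{v'}(xv)\leq1$, so $q_{v'}(xv)\leq Cp_{v'}(xv)$. The sum of the latter over all $v'\in I^*$ is bounded by Lemma \ref{lem:bd}(iii). As the prefixes $v$ form an antichain, the first estimate follows.

Let $\mathcal S$ be the antichain of those words $v$ with $E_v>Ka_v(x)$ which have no proper prefix with this property. For $i\in\{1,2,3\}$ let $x_i\in X$ be the state with $u=\one$ whose matrix has the columns $\be_i$ and $0$. Then $E_v\leq C\max_ia_v(x_i)$. For $v\in\mathcal S$ this gives
\[
q_v(x)\leq CK^{-\kappa}\|B_v\|^{-3}E_v^\kappa\leq CK^{-\kappa}\sum_{i=1}^3q_v(x_i).
\]
Hence $\sum_{v\in\mathcal S}q_v(x)\leq CK^{-\kappa}$. Every word in the second sum has a prefix $v\in\mathcal S$, so it remains to apply the first estimate to $(xv,t-\xi_v(x))$.
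\end{proof}

\begin{lem}\label{lem:uc}
If $\varphi$ is continuous with compact support, then $G\varphi$ is bounded and uniformly continuous on $X\times\R$.
\end{lem}

\begin{proof}
Boundedness follows from Lemma \ref{lem:window}. Fix $K\geq1$ and let $d(x,x')+|t-t'|\leq\eta$. By Lemma \ref{lem:window}, the words with $E_w>K\max\{a_w(x),a_w(x')\}$ contribute at most $C_\varphi K^{-\kappa}$ to each of $G\varphi(x,t)$ and $G\varphi(x',t')$.

For all other words and small $\eta$, Lemma \ref{lem:bd}(ii) gives
\[
|\xi_w(x)-\xi_w(x')|+d(xw,x'w)\leq CK\eta.
\]
Since $h$ is positive and uniformly continuous, it also gives $q_w(x')/q_w(x)\to1$ as $\eta\to0$, uniformly in these words. So their summands in $G\varphi(x,t)$ and $G\varphi(x',t')$ differ by $o(1)q_w(x)$, uniformly in $w,x,t$. Both summands vanish unless $\xi_w(x)-t$ lies in a bounded interval depending only on $\varphi$. By Lemma \ref{lem:window} we obtain
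\[
|G\varphi(x,t)-G\varphi(x',t')|\leq o(1)+2C_\varphi K^{-\kappa}.
\]
Now let first $\eta\to0$ and then $K\to\infty$.
\end{proof}

The next lemma expresses that the system is nonlattice.

\begin{lem}\label{lem:liouville}
Let $\Psi\colon X\times\R\to\R$ be bounded and uniformly continuous, and suppose that
\begin{equation}\label{eq:harm}
\Psi(x,t)=\sum_{b\in I}q_b(x)\,\Psi\big(xb,t-\xi_b(x)\big)\qquad\text{for all }(x,t).
\end{equation}
Then $\Psi$ is constant.
\end{lem}

\begin{proof}
Let $b=(n,2)$ with $n\in\{0,1\}$. By (\ref{eq:B}) the eigenvalues of $B_b$ are $\gamma_n$, $1$ and $-1/\gamma_n$, where
\[
\gamma_0=\frac{1+\sqrt5}2\qquad\text{and}\qquad\gamma_1=1+\sqrt2.
\]
Thus $(-\gamma_n)^{-k}B_b^{-k}$ converges to a matrix $Q$ of rank one. For every state in $X$, the vectors $\gamma_n^{-k}(B_b^T)^ku$ converge to a vector in the $\gamma_n$-eigenspace of $B_b^T$, and this limit has positive coordinates by Lemma \ref{lem:bd}(i). Given $x=(u,V)\in X$, Lemma \ref{lem:irr} provides a $v\in\mathcal A$ with $QB_v^{-1}V\neq0$. All nonzero $3\times2$ matrices with columns in the range of $Q$ agree up to a positive factor and the action of $\mathrm O(2)$. Consequently there is a state $x_b\in X$, independent of $x$, such that
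\begin{equation}\label{eq:attract}
xvb^k\to x_b\qquad\text{and}\qquad\xi_b(xvb^k)\to\tau:=2\ln\gamma_n\qquad\text{as }k\to\infty.
\end{equation}

We claim that $\Psi$ has period $\tau$ in $t$. Put $D(x,t):=\Psi(x,t)-\Psi(x,t-\tau)$ and $S:=\sup D$. Choose $(z_l,t_l)\in X\times\R$ with $D(z_l,t_l)\to S$. Passing to a subsequence, we may assume that $z_l\to x$ and that $\Psi(\cdot,\cdot+t_l)$ converges locally uniformly to a function $\Psi'$. This function again satisfies the hypotheses of the lemma. Its difference function $D'$ satisfies (\ref{eq:harm}), $D'\leq S$ and $D'(x,0)=S$. Since all weights are positive, $D'(xw,-\xi_w(x))=S$ for every $w\in I^*$.

Take $v$ as in (\ref{eq:attract}) and put $\psi_k:=\Psi'(xvb^k,-\xi_{vb^k}(x))$. By (\ref{eq:attract}) and uniform continuity, $\psi_k-\psi_{k+1}\to S$. As the sequence $(\psi_k)$ is bounded, $S=0$. Applying the same argument to $-\Psi$ gives $D=0$, which is the claim.

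The positive powers of $\gamma_0$ and of $\gamma_1$ are irrational numbers in two different quadratic fields. Hence $\ln\gamma_0/\ln\gamma_1$ is irrational, and the continuous function $\Psi$ does not depend on $t$. If it takes its maximum at $x$, then by (\ref{eq:harm}) it does so at every $xw$, and by (\ref{eq:attract}) also at $x_b$. The same holds for its minimum, so $\Psi$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:renewal}]
By Lemma \ref{lem:window} we have $|G\varphi|\leq C\sum_{k\in\mathbb Z}\sup_{X\times[k,k+1]}|\varphi|$. Using a continuous cut-off, we may therefore assume that $\varphi$ has compact support. Then $G:=G\varphi$ vanishes for all sufficiently negative $t$, by (\ref{eq:mono}), and it satisfies the renewal equation
\[
G(x,t)=\varphi(x,t)+\sum_{b\in I}q_b(x)\,G\big(xb,t-\xi_b(x)\big).
\]
We integrate this over $t\leq T$ and with respect to $\nu$, and apply (\ref{eq:stat}) to the left hand side. This yields
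\begin{equation}\label{eq:flux}
\int\sum_{b\in I}q_b(x)\int_{T-\xi_b(x)}^TG(xb,t)\dd t\dd\nu(x)=\int\!\!\int_{-\infty}^T\varphi(x,t)\dd t\dd\nu(x).
\end{equation}
By Lemma \ref{lem:uc}, every sequence tending to infinity has a subsequence $(T_l)$ for which $G(\cdot,\cdot+T_l)$ converges locally uniformly. The limit satisfies the hypotheses of Lemma \ref{lem:liouville}, so it is a constant $\Gamma$. Dominated convergence in (\ref{eq:flux}) gives $\Gamma\chi=\iint\varphi\dd t\dd\nu$. Thus $\Gamma$ does not depend on the sequence, and the theorem follows.
\end{proof}

\section{Proofs of Theorems \ref{thm:content} and \ref{thm:gaps}}\label{sec:proofs}

We sum over the gaps and localise to cylinders, as is done for subsets of the line in \cite{KK}.

\subsection{The Distribution of the Gaps}

For $x\in X$ all coordinates of $C_n^Tu$ are $\asymp n+1$, and $\|C_n^{-1}\|\leq C(n+1)$. Hence
\begin{equation}\label{eq:Cn}
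p_{C_n}(x)\asymp(n+1)^{-3}\qquad\text{and}\qquad1\leq a_{C_n}(x)\leq C(n+1)^2.
\end{equation}
It follows that the constant
\begin{equation}\label{eq:c}
c_\Ra:=\frac{\area(\Delta)\,h(x_0)}{\varrho(\Delta)^\kappa}\,c_0,\qquad\text{where}\quad c_0:=\frac1\chi\int\frac1h\sum_{n\geq0}p_{C_n}a_{C_n}^\kappa\dd\nu,
\end{equation}
is positive and finite. The limit formula of Theorem \ref{thm:gaps} is the case of the empty word in the following proposition.

\begin{prop}\label{prop:local}
Let $F$ be as in Theorem \ref{thm:gaps} and let $v\in I^*$. Then
\[
\lim_{\e\to0}\e^{-\kappa}\sum_{L\subset\Delta_v}\area(L)\,F\Big(\theta(L),\frac{\e}{\varrho(L)}\Big)=c_\Ra\,q_v(x_0)\int_0^\infty F(0,y)\,y^{-\kappa-1}\dd y.
\]
\end{prop}

\begin{proof}
We may assume that $\kappa<\alpha<1$. For $x\in X$ put
\begin{align*}
T(x,\e)&:=\sum_{w\in I^*}\sum_{n\geq0}p_{B_wC_n}(x)\,F\big(\theta(xB_wC_n),\e\,a_{B_wC_n}(x)\big),\\
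\varphi(x,t)&:=\frac{\ee^{\kappa t}}{h(x)}\sum_{n\geq0}p_{C_n}(x)\,F\big(\theta(xC_n),\ee^{-t}a_{C_n}(x)\big).
\end{align*}
By (\ref{eq:Cn}) and the convergence of $\sum n^{2\alpha-3}$, the function $\varphi$ is continuous and satisfies $|\varphi(x,t)|\leq C\min\{\ee^{\kappa t},\ee^{(\kappa-\alpha)t}\}$. The cocycle identities give
\[
\ee^{\kappa t}\,T(x,\ee^{-t})=h(x)\,G\varphi(x,t).
\]
For $x\in X_1$ we have $\theta(xC_n)=0$. Hence Theorem \ref{thm:renewal} and the substitution $y=\ee^{-t}a_{C_n}(x)$ in the integral of $\varphi$ show that
\[
\lim_{\e\to0}\e^{-\kappa}T(x,\e)=c_0\,h(x)\int_0^\infty F(0,y)\,y^{-\kappa-1}\dd y\qquad\text{for all }x\in X.
\]
The gaps in $\Delta_v$ are the triangles $L_{vw,n}$ from (\ref{eq:gaps}). By Lemma \ref{lem:geom}, the sum in the proposition therefore equals
\[
\area(\Delta)\,p_v(x_0)\,T\big(x_0v,\ \e\,a_v(x_0)/\varrho(\Delta)\big).
\]
Since $p_v(x_0)a_v(x_0)^\kappa h(x_0v)=h(x_0)q_v(x_0)$, the assertion follows.
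\end{proof}

\subsection{Area and Boundary Length}

\begin{proof}[Proof of Theorem \ref{thm:content} and of Equation (\ref{eq:Mc})]
Let $L$ be a gap and put $y:=\e/\varrho(L)$. On $L$, the distance to $\Ra$ is the distance to $\partial L$. Hence $L\setminus\Ra_\e$ is a triangle similar to $L$ with ratio $1-y$ if $y<1$, and it is empty otherwise. The perimeter of $L$ is $2\area(L)/\varrho(L)$. Therefore
\[
\area(\Ra_\e\cap L)=\area(L)\big(1-(1-y)_+^2\big),\qquad\e\,\mathcal H^1(\partial\Ra_\e\cap L)=\area(L)\,2y(1-y)_+.
\]
The set $\Ra$ has area zero and does not meet $\partial\Ra_\e$. The complement of $\Delta$ contributes $O(\e)=o(\e^\kappa)$ to both $\area(\Ra_\e)$ and $\e\mathcal H^1(\partial\Ra_\e)$. Further,
\begin{align*}
\int_0^\infty\big(1-(1-y)_+^2\big)y^{-\kappa-1}\dd y&=\frac{2}{\kappa(1-\kappa)(2-\kappa)},\\
\int_0^\infty2y(1-y)_+\,y^{-\kappa-1}\dd y&=\frac{2}{(1-\kappa)(2-\kappa)}.
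\end{align*}
Proposition \ref{prop:local} now gives Part (i) and Equation (\ref{eq:Mc}).

By Lemma \ref{lem:bd}(iii), each sequence $b_1b_2\cdots\in I^{\mathbb N}$ codes a single point $\bigcap_m\Delta_{b_1\cdots b_m}$ of $\Ra$. Let $\mu$ be the image under this coding of the probability measure with cylinder masses $q_v(x_0)$. Every point of $\Ra$ is either coded or is the first vertex of some $\Delta_w$, and in the latter case it is the limit of the triangles $\Delta_{w(n,2)}$. As all $q_v(x_0)$ are positive, the support of $\mu$ is $\Ra$.

Let $\mu_\e$ be either of the measures
\[
\frac{\area(\Ra_\e\cap\cdot\,)}{\Mi(\Ra)\,\e^{\kappa}}\qquad\text{and}\qquad\frac{\e\,\mathcal H^1(\partial\Ra_\e\cap\cdot\,)}{\kappa\,\Mi(\Ra)\,\e^{\kappa}}.
\]
By the above and Proposition \ref{prop:local}, the total mass of $\mu_\e$ tends to $1$, and its mass on the gaps in $\Delta_v$ tends to $q_v(x_0)$. Given $m$ and $\eta>0$, choose a finite set $W\subset I^m$ with $\sum_{v\in W}q_v(x_0)>1-\eta$. For every bounded continuous function $f$ on $\E$ we obtain
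\[
\limsup_{\e\to0}\Big|\int f\dd\mu_\e-\int f\dd\mu\Big|\leq2\eta\sup|f|+\sup_{v\in I^m}\ \sup_{z,z'\in\Delta_v}|f(z)-f(z')|.
\]
Letting $\eta\to0$ and $m\to\infty$ proves Part (ii).
\end{proof}

\section{Proofs concerning Images and the Spectrum}\label{sec:appl}

\subsection{$\mathcal C^1$ Images; Proof of Corollary \ref{cor:images}}

For a family $\mathcal F$ of gaps let $\Sigma_g(\mathcal F,\e)$ be the sum, over $L\in\mathcal F$, of the areas of the sets $g(L)\cap(g(\partial L))_\e$. If $g\circ\tilde g^{-1}$ is $K$-bi-Lipschitz on the image under $\tilde g$ of a closed set containing all gaps of $\mathcal F$, then
\begin{equation}\label{eq:bilip}
K^{-2}\,\Sigma_{\tilde g}(\mathcal F,\e/K)\leq\Sigma_g(\mathcal F,\e)\leq K^2\,\Sigma_{\tilde g}(\mathcal F,K\e).
\end{equation}
Let $\mathcal F_v$ be the family of gaps in $\Delta_v$, so that $\mathcal F_\varnothing$ consists of all gaps.

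\begin{proof}[Proof of Corollary \ref{cor:images}]
As $g(\Ra)$ has area zero and $g(\partial\Delta)$ is rectifiable, we have $\area(g(\Ra)_\e)=\Sigma_g(\mathcal F_\varnothing,\e)+O(\e)$. The map $g$ is bi-Lipschitz on $\Delta$. By (\ref{eq:bilip}), the lower and upper limits $\underline{\Mi}$ and $\overline{\Mi}$ of $\e^{-\kappa}\Sigma_g(\mathcal F_\varnothing,\e)$ are therefore positive and finite.

Let $K>1$. By Lemma \ref{lem:bd}(iii) and the uniform continuity of the derivative of $g$ on $\Delta$, there is an $m$ with the following property. For every $v\in I^m$ there is an invertible affine map $g_v$ such that $g\circ g_v^{-1}$ is $K$-bi-Lipschitz on the convex set $g_v(\Delta_v)$. The Euclidean metric on $\E$ was arbitrary, and $\kappa$ does not depend on it. So Proposition \ref{prop:local}, applied to the metric pulled back by $g_v$, shows that $\e^{-\kappa}\Sigma_{g_v}(\mathcal F_v,\e)$ converges. By (\ref{eq:bilip}), the upper limit of $\e^{-\kappa}\Sigma_g(\mathcal F_v,\e)$ is at most $K^6$ times its lower limit.

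Given $\eta>0$, choose a finite set $W\subset I^m$ with $\sum_{v\in W}q_v(x_0)>1-\eta$. By (\ref{eq:bilip}) with $\tilde g$ the identity, the gaps outside $\bigcup_{v\in W}\mathcal F_v$ contribute at most $C_g\eta$ to $\overline{\Mi}$. Hence $\overline{\Mi}\leq K^6\underline{\Mi}+C_g\eta$. Letting $\eta\to0$ and $K\to1$ completes the proof.
\end{proof}

\subsection{The Spectrum; Proof of Theorem \ref{thm:weyl}}

For $s,y>0$ put
\[
H(s):=\sum_{k\geq1}\Big(1-\frac{\pi^2k^2}{s^2}\Big)_+^{1/2},\qquad f(y):=\frac{y^2}{2\pi}\int_0^{2/y}\Big(\frac s4-H(s)\Big)\dd s.
\]
We have $H(s)=\int_0^1\lfloor\frac s\pi\sqrt{1-t^2}\rfloor\dd t$. With $\{\cdot\}$ denoting the fractional part, this gives
\begin{equation}\label{eq:frac}
\frac s4-H(s)=\int_0^1\Big\{\frac s\pi\sqrt{1-t^2}\Big\}\dd t.
\end{equation}
In particular, $f$ is continuous and $0\leq f(y)\leq\min\{1,y\}$.

\begin{lem}\label{lem:triangle}
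For an open triangle $L$ and $\lambda>0$ put
\[
r:=\frac1{4\pi}-\frac{N_L(\lambda)}{\lambda\area(L)}\qquad\text{and}\qquad y:=\frac1{\varrho(L)\sqrt\lambda}.
\]
\begin{enumerate}
\item For each $\alpha\in(0,1)$ we have $0\leq r\leq C_\alpha\min\{1,y^\alpha\}$.
\item As $\theta(L)\to0$ we have $r-f(y)\to0$, uniformly for $y$ in compact subsets of $(0,\infty)$.
\end{enumerate}
\end{lem}

\begin{proof}
By scaling we may assume that $\lambda=1$, so that $\varrho(L)=1/y$.

(i) Triangles tile the plane, so P\'olya's theorem \cite{Pol} gives $N_L(1)\leq\area(L)/(4\pi)$. Thus $0\leq r\leq1/(4\pi)$. Now let $y\leq1$, and consider the maximal dyadic squares of side at least $1$ which are contained in $L$. Those of side $l$ lie within distance $3l$ of $\partial L$, so their total area is at most $Cly\area(L)$. The part of $L$ not covered by the squares has area at most $Cy\area(L)$. A square of side $l$ has at least $l^2/(4\pi)-Cl$ Dirichlet eigenvalues not exceeding $1$. Only sides $l\leq2/y$ occur, so Dirichlet bracketing gives $r\leq Cy(1+\ln(1/y))$.

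(ii) Let $\ell$ be the length of the longest side of $L$ and let $\sigma$ be the corresponding height. The perimeter equals $\ell\sigma/\varrho(L)$ and lies between $2\ell$ and $\min\{3\ell,2\ell+2\sigma\}$. Hence $\sigma\leq3\varrho(L)$ and $\sigma/\ell\leq9\theta(L)/2$. It follows that $\sigma y\to2$ and $\ell\to\infty$ as $\theta(L)\to0$.

The triangle is the region below the graph of a tent function on $[0,\ell]$ with maximum $\sigma$. Cut it into $m$ vertical strips of equal width. We bound $N_L(1)$ from below by the inscribed rectangles with Dirichlet conditions. We bound it from above by the circumscribed rectangles, with Neumann conditions on the vertical sides and Dirichlet conditions on the horizontal sides. In either case, a rectangle of width $\ell/m$ and height $s$ has $\ell H(s)/(\pi m)+O(1+s)$ eigenvalues not exceeding $1$. Since $H$ is nondecreasing and $\sigma$ stays bounded, this gives
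\[
\frac{N_L(1)}{\ell}=\frac1{\pi\sigma}\int_0^\sigma H(s)\dd s+O\Big(\frac1m+\frac m\ell\Big).
\]
Take $m:=\lceil\sqrt\ell\,\rceil$. As $\area(L)=\ell\sigma/2$, we get $r=f(2/\sigma)+o(1)=f(y)+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weyl}]
Put $\e:=\lambda^{-1/2}$, and let $r_L$ and $y_L=\e/\varrho(L)$ be the quantities of Lemma \ref{lem:triangle} for the gap $L$. The gaps are the components of $\Omega$, so
\begin{equation}\label{eq:rem}
\frac{\area(\Omega)}{4\pi}\lambda-N_\Omega(\lambda)=\lambda^{\delta/2}\,\e^{-\kappa}\sum_L\area(L)\,r_L.
\end{equation}
We first show that $r_L$ may be replaced by $f(y_L)$. Fix $\alpha\in(\kappa,1)$, put $m(y):=\min\{1,y^\alpha\}$ and let $\eta>0$. Choose a continuous function $\psi\colon(0,\infty)\to[0,1]$ with compact support such that $\int_0^\infty(1-\psi(y))m(y)y^{-\kappa-1}\dd y\leq\eta$. By Lemma \ref{lem:triangle} there is a $\theta_0>0$ such that for all $L$ and $\lambda$
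\[
|r_L-f(y_L)|\leq m(y_L)\Big(\eta+C\big(1-\psi(y_L)\big)+C\,\frac{\theta(L)}{\theta_0}\Big),
\]
where $C$ does not depend on $\eta$. We apply Theorem \ref{thm:gaps} to the right hand side. The last term vanishes at $\theta=0$, and so
\[
\limsup_{\e\to0}\e^{-\kappa}\sum_L\area(L)\,|r_L-f(y_L)|\leq C\eta.
\]
As $\eta$ was arbitrary, a second application of Theorem \ref{thm:gaps} shows that the factor of $\lambda^{\delta/2}$ in (\ref{eq:rem}) converges to $c_\Ra\int_0^\infty f(y)y^{\delta-3}\dd y$.

To evaluate this integral we use Fubini's theorem, Equation (\ref{eq:frac}) and the classical identity $\int_0^\infty\{s\}s^{-\delta}\dd s=-\zeta(\delta-1)/(\delta-1)$, valid for $1<\delta<2$. They give
\begin{align*}
\int_0^\infty f(y)\,y^{\delta-3}\dd y
&=\frac{2^{\delta-1}}{\pi\delta}\int_0^\infty\Big(\frac s4-H(s)\Big)s^{-\delta}\dd s\\
&=\frac{2^{\delta-1}\pi^{-\delta}\big(-\zeta(\delta-1)\big)}{\delta(\delta-1)}\int_0^1(1-t^2)^{(\delta-1)/2}\dd t.
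\end{align*}
By (\ref{eq:Mc}), the product of this number with $c_\Ra$ equals $C_\delta\Mi(\Ra)$. Finally, $C_\delta$ is positive because $\zeta$ is negative on $(0,1)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR} P.~Arnoux and G.~Rauzy, \emph{Repr\'esentation g\'eom\'etrique de suites de complexit\'e $2n+1$}, Bull. Soc. Math. France \textbf{119} (1991), 199--215.

\bibitem{AS} P.~Arnoux and \v S.~Starosta, \emph{The Rauzy gasket}, Further Developments in Fractals and Related Fields, Birkh\"auser, 2013, 1--23.

\bibitem{AHS} A.~Avila, P.~Hubert and A.~Skripchenko, \emph{On the Hausdorff dimension of the Rauzy gasket}, Bull. Soc. Math. France \textbf{144} (2016), 539--568.

\bibitem{DD} R.~De Leo and I.~A.~Dynnikov, \emph{Geometry of plane sections of the infinite regular skew polyhedron $\{4,6\,|\,4\}$}, Geom. Dedicata \textbf{138} (2009), 51--67.

\bibitem{Fal} K.~J.~Falconer, \emph{On the Minkowski measurability of fractals}, Proc. Amer. Math. Soc. \textbf{123} (1995), 1115--1124.

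\bibitem{Fel} W.~Feller, \emph{An Introduction to Probability Theory and Its Applications, Vol.~II}, 2nd ed., Wiley, 1971.

\bibitem{Feng} D.-J.~Feng, \emph{Lyapunov exponents for products of matrices and multifractal analysis. Part II: General matrices}, Israel J. Math. \textbf{170} (2009), 355--394.

\bibitem{GMR} A.~Gamburd, M.~Magee and R.~Ronan, \emph{An asymptotic formula for integer points on Markoff--Hurwitz varieties}, Ann. of Math. (2) \textbf{190} (2019), 751--809.

\bibitem{Gat} D.~Gatzouras, \emph{Lacunarity of self-similar and stochastically self-similar sets}, Trans. Amer. Math. Soc. \textbf{352} (2000), 1953--1983.

\bibitem{GL} Y.~Guivarc'h and \'E.~Le Page, \emph{Spectral gap properties for linear random walks and Pareto's asymptotics for affine stochastic recursions}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{52} (2016), 503--574.

\bibitem{JLPX} Y.~Jiao, J.~Li, W.~Pan and D.~Xu, \emph{On the dimension of limit sets on $\mathbb P(\mathbb R^3)$ via stationary measures: variational principles and applications}, arXiv:2311.10262.

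\bibitem{Jur} N.~Jurga, \emph{Hausdorff dimension of the Rauzy gasket}, arXiv:2312.04999.

\bibitem{KK} M.~Kesseb\"ohmer and S.~Kombrink, \emph{Fractal curvature measures and Minkowski content for self-conformal subsets of the real line}, Adv. Math. \textbf{230} (2012), 2474--2512.

\bibitem{Kes} H.~Kesten, \emph{Renewal theory for functionals of a Markov chain with general state space}, Ann. Probab. \textbf{2} (1974), 355--386.

\bibitem{Lal} S.~P.~Lalley, \emph{Renewal theorems in symbolic dynamics, with applications to geodesic flows, noneuclidean tessellations and their fractal limits}, Acta Math. \textbf{163} (1989), 1--55.

\bibitem{Lap} M.~L.~Lapidus, \emph{Fractal drum, inverse spectral problems for elliptic operators and a partial resolution of the Weyl--Berry conjecture}, Trans. Amer. Math. Soc. \textbf{325} (1991), 465--529.

\bibitem{LP1} M.~L.~Lapidus and C.~Pomerance, \emph{The Riemann zeta-function and the one-dimensional Weyl--Berry conjecture for fractal drums}, Proc. London Math. Soc. (3) \textbf{66} (1993), 41--69.

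\bibitem{LP2} M.~L.~Lapidus and C.~Pomerance, \emph{Counterexamples to the modified Weyl--Berry conjecture on fractal drums}, Math. Proc. Cambridge Philos. Soc. \textbf{119} (1996), 167--178.

\bibitem{Lev} G.~Levitt, \emph{La dynamique des pseudogroupes de rotations}, Invent. Math. \textbf{113} (1993), 633--670.

\bibitem{Pol} G.~P\'olya, \emph{On the eigenvalues of vibrating membranes}, Proc. London Math. Soc. (3) \textbf{11} (1961), 419--433.

\bibitem{Sew} B.~Sewell, \emph{A formula for the upper box-counting dimension of self-projective sets}, preprint, 2023.

\bibitem{Win} S.~Winter, \emph{Curvature measures and fractals}, Dissertationes Math. \textbf{453} (2008), 1--66.

\end{thebibliography}

\end{document}
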